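\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Inf}{inf}

\newcommand{\N}{\mathbb N}
\newcommand{\ot}{\otimes}
\newcommand{\D}{\mathcal D}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\ev}{\mathrm{ev}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[Cohomology of pointed Hopf algebras]
{Cohomology of finite dimensional pointed Hopf algebras, one relation at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mastnak, Pevtsova, Schauenburg, and
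Witherspoon that the pointed Hopf algebras $u(\D,\lambda,\mu)$ of
Andruskiewitsch and Schneider have finitely generated cohomology, with
arbitrary finite dimensional coefficients. The root vector relations are
imposed one at a time, and each step needs only the long exact sequence for
$\Ext$.

The argument applies, over any field, to every finite dimensional Hopf algebra
that is the quotient of a Noetherian algebra of finite global dimension by
normal elements forming a regular sequence in any order.
\end{abstract}

\maketitle

\section{Introduction}

The cohomology ring of a finite group is finitely generated, by work of Golod
\cite{Go}, Venkov \cite{V}, and Evens \cite{Ev}. The same is true for finite
group schemes, by Friedlander and Suslin \cite{FS}, and for the small quantum
groups studied by Ginzburg and Kumar \cite{GK}. A conjecture of Etingof and
Ostrik \cite{EO} predicts it for all finite tensor categories. Mastnak,
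Pevtsova, Schauenburg, and Witherspoon \cite[Thm.\ 6.3]{MPSW} confirmed the
prediction for the Hopf algebras $u=u(\D,\lambda,\mu)$ of Andruskiewitsch and
Schneider \cite{AS}. They showed that $\coh^*(u,k)$ is a finitely generated
algebra, and that $\coh^*(u,M)$ is a finitely generated module over it for each
finitely generated $u$-module $M$. Their proof computes the cohomology of a
quantum complete intersection and carries finite generation through the
spectral sequences of two filtrations, with explicit cocycles at each stage. A
further spectral sequence removes the parameter $\mu$. Shroff \cite{Sh} adapted
this method to quotients of PBW algebras.

Two other approaches have appeared since. Andruskiewitsch, Angiono, Pevtsova,
and Witherspoon \cite{AAPW} treat pointed Hopf algebras over arbitrary finite
abelian groups, a larger class than ours, by means of Anick resolutions,
Drinfeld doubles, and a case-by-case analysis. Negron and Pevtsova \cite{NP}
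prove finite generation for Hopf algebras having a deformation of finite global
dimension over a smooth central subalgebra. Theirs is the most direct of the
earlier arguments, and the closest to ours. It rests on the deformation theory
of Bezrukavnikov and Ginzburg \cite{BG} and on Koszul duality for differential
graded algebras. It does not apply to every $u(\D,\lambda,\mu)$, because of the
centrality hypothesis (see Example \ref{example}). It was extended to smash
products in \cite{AJ}, with applications to bosonizations of Nichols algebras
of Cartan type under an additional condition.

In this paper we prove the theorem of \cite{MPSW} for all $\D$, $\lambda$,
$\mu$ at once by an elementary induction. We use no spectral sequences,
explicit cocycles, or differential graded algebras, and we compute no
cohomology ring. From the structure theory we take the same facts as
\cite{MPSW}: the PBW basis and dimension formula of \cite{AS}, the skew
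centrality of powers of root vectors, and the Levendorskii--Soibelman
relations. These show that $u$ is the quotient of a Noetherian algebra of
finite global dimension by a regular sequence of normal elements. We prove that
any finite dimensional Hopf algebra with such a presentation, regular in every
order, has finitely generated cohomology (Theorem \ref{general}).

The induction is modeled on Gulliksen's theorem for commutative complete
intersections \cite{Gu}; see also Eisenbud \cite{Ei}. A change of rings
sequence for a regular normal element of a connected graded algebra was given
by Cassidy and Shelton \cite{CS}, and Kirkman, Kuzmanovich, and Zhang
\cite{KKZ} applied it repeatedly to bound the growth of $\Ext$ algebras.
Ferraro, Moore, and Pollitz \cite{FMP} proved a Gulliksen theorem for quotients
of skew polynomial rings by differential graded methods. Our contribution is a
simple way to handle the twisting caused by noncentral relations. We work with
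the sum of all one dimensional modules, and observe that the Hopf structure
makes the resulting degree 2 classes integral over a central subalgebra.

In Section \ref{one} we attach degree 2 classes to a single normal relation and
show that their multiples contain the kernel of inflation. Section \ref{ci}
contains the induction. In Section \ref{pointed} we check its hypotheses for
$u(\D,\lambda,\mu)$ and obtain the main result, Theorem \ref{main}.

\section{Definitions and Preliminary Results}\label{prelim}

Let $k$ be a field. Whenever $u(\D,\lambda,\mu)$ is under discussion, $k$ is
algebraically closed of characteristic 0. Modules are left modules, and the
terms Noetherian and global dimension refer to the left side.

\subsection*{The algebras $U(\D,\lambda)$ and $u(\D,\lambda,\mu)$}
We follow \cite{AS}. A datum $\D$ of finite Cartan type consists of a finite
abelian group $\Gamma$, a Cartan matrix $(a_{ij})_{1\le i,j\le\theta}$ of
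finite type, elements $g_i\in\Gamma$, and characters $\chi_i$ of $\Gamma$. The
scalars $q_{ij}=\chi_j(g_i)$ must satisfy $q_{ii}\ne1$ and
$q_{ij}q_{ji}=q_{ii}^{a_{ij}}$. As in \cite{AS,MPSW}, each $q_{ii}$ is assumed
to have odd order, prime to 3 in components of type $G_2$. Write $i\sim j$ if
$i$ and $j$ lie in the same component of the Dynkin diagram.

Let $\lambda=(\lambda_{ij})_{i<j,\,i\not\sim j}$ be scalars that vanish
whenever $g_ig_j=1$ or $\chi_i\chi_j\ne\varepsilon$. The algebra
$U(\D,\lambda)$ is generated by the group $\Gamma$ and $x_1,\dots,x_\theta$,
with relations
\begin{align*}
 gx_i&=\chi_i(g)x_ig &&(g\in\Gamma),\\
 (\ad_cx_i)^{1-a_{ij}}(x_j)&=0 &&(i\ne j,\ i\sim j),\\
 x_ix_j-q_{ij}x_jx_i&=\lambda_{ij}(1-g_ig_j) &&(i<j,\ i\not\sim j),
\end{align*}
where $(\ad_cx_i)(y)=x_iy-g_iyg_i^{-1}x_i$.

List the positive roots as $\beta_1,\dots,\beta_r$, one component after
another, each in the order given by a reduced expression for the longest
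element of its Weyl group. Let $y_j=x_{\beta_j}$ be the corresponding root
vector. It is an iterated braided commutator, homogeneous of degree $\beta_j$
in the $x_i$, and the root vectors of the simple roots are the $x_i$
themselves. If $\beta_j=\sum n_i\alpha_i$, then $gy_j=\psi_j(g)y_jg$ with
$\psi_j=\prod\chi_i^{n_i}$. Let $N_j$ be the common order of the $q_{ii}$ in
the component of $\beta_j$. For $a\in\N^r$ put
$y^a=y_1^{a_1}\cdots y_r^{a_r}$; we use the same notation for other families.

A family $\mu$ of root vector parameters determines elements
$v_j=u_{\beta_j}(\mu)$ of $k\Gamma$ \cite[Defn.\ 2.14]{AS}, whose construction
we will not need. By definition,
\begin{equation}\label{defu}
 u(\D,\lambda,\mu)=U(\D,\lambda)/(z_1,\dots,z_r),
 \qquad z_j=y_j^{N_j}-v_j .
\end{equation}
The following statements are from \cite[Thms.\ 3.3 and 0.1]{AS}.

\begin{thm}[Andruskiewitsch--Schneider]\label{AS}
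\leavevmode
\begin{enumerate}
\item[(i)] The elements $y^ag$ $(a\in\N^r$, $g\in\Gamma)$ form a basis of
$U(\D,\lambda)$.
\item[(ii)] In $U(\D,\lambda)$ we have
$x_iy_j^{N_j}=\psi_j(g_i)^{N_j}y_j^{N_j}x_i$ for all $i,j$.
\item[(iii)] $u(\D,\lambda,\mu)$ is a Hopf algebra of dimension
$N_1\cdots N_r|\Gamma|$.
\item[(iv)] Every finite dimensional pointed Hopf algebra whose grouplike
elements form an abelian group, of order prime to $210$, is isomorphic to some
$u(\D,\lambda,\mu)$.
\end{enumerate}
\end{thm}

We also need the commutation rule of \cite{LS}, in the form given in
\cite[Lemma 1.7]{DCK} and \cite[Thm.\ 9.3]{DCP}. Let $U_q^+$ be the positive
part of the quantized enveloping algebra of a simple Lie algebra, with root
vectors $E_1,E_2,\dots$ ordered as above. Here $q\neq 1$ is a root of unity of
odd order, prime to 3 in type $G_2$.

\begin{thm}[Levendorskii--Soibelman]\label{LS}
For $i<j$ there is a nonzero scalar $c$ such that $E_jE_i-cE_iE_j$ is a linear
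combination of ordered monomials in $E_{i+1},\dots,E_{j-1}$.
\end{thm}

\subsection*{Global dimension}
The property of being Noetherian of finite global dimension passes
\begin{itemize}
\item from $R$ to an Ore extension $R[y;\tau,\delta]$, if $\tau$ is an
automorphism \cite[1.2.9, 7.5.3]{MR};
\item from $R$ to a skew group algebra $R\#k\Gamma$, if $\Gamma$ is finite and
$|\Gamma|\ne0$ in $k$ \cite[7.5.6]{MR};
\item from $\gr U$ to $U$, if $U$ has an ascending exhaustive $\N$-filtration
\cite[1.6.9, 7.6.18]{MR}.
\end{itemize}

\subsection*{Products in cohomology}
We write the Yoneda product as composition, so that $\Ext_A^*(V,M)$ is a right
module over $\Ext_A^*(V,V)$. Up to sign, the connecting maps of a short exact
sequence are products with its class in $\Ext^1$. If $A\to B$ is a surjection
of algebras and $V,M$ are $B$-modules, viewing extensions over $B$ as
extensions over $A$ gives the \emph{inflation} map
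$\Inf\colon\Ext^*_B(V,M)\to\Ext^*_A(V,M)$. It preserves products. A
\emph{character} of $A$ is an algebra map $\omega\colon A\to k$, and $k_\omega$
is the associated one dimensional module.

For a Hopf algebra $u$, put $\coh^*(u,M)=\Ext^*_u(k,M)$, and let
$\coh^{\ev}(u,k)$ be the even part of $\coh^*(u,k)$. The Hopf structure enters
our argument only through the next lemma, which is standard (cf.\
\cite[\S3.2]{B} and \cite{SA}).

\begin{lemma}\label{central}
For each $u$-module $V$, the map $\zeta\mapsto\zeta\ot V$ is an algebra
homomorphism $\coh^*(u,k)\to\Ext^*_u(V,V)$ taking $\coh^{\ev}(u,k)$ into the
center. It is bijective if $\dim V=1$.
\end{lemma}

\begin{proof}
The tensor product over $k$ is exact in both variables, so it is a bifunctor on
the derived category of $u$-modules. This gives the homomorphism. For $\zeta$
of even degree and $\eta\in\Ext_u^*(V,V)$, both $(\zeta\ot V)\eta$ and
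$\eta(\zeta\ot V)$ equal $\zeta\ot\eta$. Finally, $-\ot k_\omega$ is an
equivalence, with inverse $-\ot k_{\omega\circ s}$, where $s$ is the antipode.
\end{proof}

\section{Quotients by one normal element}\label{one}

An element $z$ of an algebra $A$ is \emph{normal} if $zA=Az$. We call it
\emph{regular} if $za=0$ implies $a=0$. Fix a regular normal element $z$ and
put $B=A/zA$.

Let $\omega$ be a character of $B$, and let $\m$ be its kernel in $A$. The left
ideals $z\m\subset zA\subset\m\subset A$ give an exact sequence of $B$-modules
\begin{equation}\label{four}
 0\longrightarrow zA/z\m\longrightarrow\m/z\m\longrightarrow B
 \longrightarrow k_\omega\longrightarrow0 .
\end{equation}
(This is an analog of Gruenberg's relation sequence for groups \cite{Gr}.)
Since $z$ is regular, its class is a basis of $zA/z\m$. We use this basis to
identify $zA/z\m$ with $k_{\omega'}$, where $\omega'$ is the character of $B$
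given by
\[
 \omega'(a)=\omega(b)\quad\text{whenever } az=zb .
\]
Every $b\in A$ occurs in such an equation, so \emph{the map
$\omega\mapsto\omega'$ is injective}. Denote the class of \eqref{four} by
\[
 \xi(A,z,\omega)\in\Ext^2_B(k_\omega,k_{\omega'}).
\]

\begin{lemma}\label{natural}
Let $\bar A$ be a quotient of $A$ in which the image $\bar z$ of $z$ is
regular, and let $\omega$ be a character of $\bar B=\bar A/\bar z\bar A$. Then
$\omega'$ is the same whether computed in $A$ or in $\bar A$, and the inflation
of $\xi(\bar A,\bar z,\omega)$ to $B$ is $\xi(A,z,\omega)$.
\end{lemma}

\begin{proof}
The projection $A\to\bar A$ maps the sequence \eqref{four} for $A$ to the one
for $\bar A$. On the two end terms it sends $z$ to $\bar z$ and $1$ to $1$.
\end{proof}

\begin{lemma}\label{kernel}
Let $M$ be a $B$-module. If $f\in\Ext^n_B(k_\omega,M)$ inflates to zero over
$A$, then
\[
 f\in\Ext_B^{n-2}(k_{\omega'},M)\,\xi(A,z,\omega).
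\]
\end{lemma}

\begin{proof}
Inflation is injective in degrees 0 and 1, because $A$-linear maps between
$B$-modules are $B$-linear. So assume $n\ge2$. Put $\n=\m/zA$, and let
$\alpha$, $\beta$, $\gamma$ be the classes of the sequences
\begin{gather*}
 0\to k_{\omega'}\to\m/z\m\xrightarrow{\,p\,}\n\to0,\qquad
 0\to\n\to B\to k_\omega\to0,\\
 0\to\m\to A\to k_\omega\to0,
\end{gather*}
the first two over $B$ and the third over $A$. Then
$\xi(A,z,\omega)=\alpha\beta$ and $\Inf(\beta)=p\pi\gamma$, where
$\pi\colon\m\to\m/z\m$ is the projection.

We first recall Rees' observation \cite{Re} that the map
\begin{equation}\label{rees}
 \Ext^*_B(\m/z\m,M)\longrightarrow\Ext^*_A(\m,M),\qquad
 h\mapsto\Inf(h)\pi,
\end{equation}
is bijective. Let $P\to\m$ be a free resolution over $A$. Multiplication by $z$
is an injective $k$-linear endomorphism of the exact complex $P\to\m\to0$, so
its cokernel is exact. Thus $P/zP\to\m/z\m$ is a free resolution over $B$, and
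\eqref{rees} is induced by the equality $\Hom_B(P/zP,M)=\Hom_A(P,M)$.

Since $\Ext_B^n(B,M)=0$, we may write $f=f_1\beta$ with
$f_1\in\Ext_B^{n-1}(\n,M)$. Then
\[
 0=\Inf(f)=\Inf(f_1p)\,\pi\,\gamma .
\]
Since $\Ext_A^{n-1}(A,M)=0$, it follows that $\Inf(f_1p)\pi=0$, and so $f_1p=0$
by \eqref{rees}. The long exact sequence for $\alpha$ now gives $f_1=f_2\alpha$
with $f_2\in\Ext_B^{n-2}(k_{\omega'},M)$. Hence $f=f_2\alpha\beta$.
\end{proof}

\section{Cohomology of Hopf algebras that are complete intersections}\label{ci}

In the following theorem $k$ is any field, and $U$ need not be a Hopf algebra.

\begin{thm}\label{general}
Let $u$ be a finite dimensional Hopf algebra. Suppose that
$u\simeq U/(z_1,\dots,z_r)$ as an algebra, where
\begin{enumerate}
\item[(a)] $U$ is Noetherian of finite global dimension;
\item[(b)] each $z_i$ is normal in $U$;
\item[(c)] $z_i$ is regular in $U/(z_j\mid j\in J)$ for all
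$J\subset\{1,\dots,r\}$ and $i\notin J$.
\end{enumerate}
Then there is a finitely generated graded subalgebra $C$ of $\coh^{\ev}(u,k)$
such that $\coh^*(u,M)$ is a finitely generated $C$-module for every finite
dimensional $u$-module $M$.
\end{thm}

\begin{proof}
Let $X$ be the set of characters of $u$, which is finite. Put
\[
 S=\bigoplus_{\omega\in X}k_\omega,\qquad E=\Ext^*_u(S,S),
\]
and let $e_\omega\in E$ be the projection onto $k_\omega$. By Lemma
\ref{central}, $\rho(\zeta)=\zeta\ot S$ defines a homomorphism $\rho$ from
$\coh^{\ev}(u,k)$ to the center of $E$.

We first construct $C$. Fix $i$ and let $A_i=U/(z_j\mid j\ne i)$. The element
$z_i$ is regular and normal in $A_i$, with quotient $u$. So Section \ref{one}
provides a permutation $\omega\mapsto\omega'$ of $X$, of order $m$ say, and an
element
\[
 \xi_i=\sum_{\omega\in X}\xi(A_i,z_i,\omega)\in E
\]
of degree 2. The product $\xi_i^me_\omega$ lies in
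$\Ext_u^{2m}(k_\omega,k_\omega)$. By the last statement of Lemma \ref{central},
it equals $\rho(\zeta_{i,\omega})e_\omega$ for some
$\zeta_{i,\omega}\in\coh^{2m}(u,k)$. Therefore
\begin{equation}\label{integral}
 \prod_{\omega\in X}\bigl(\xi_i^m-\rho(\zeta_{i,\omega})\bigr)=0 ,
\end{equation}
since the factors commute and the product annihilates each $e_\omega$. Let $C$
be the subalgebra of $\coh^{\ev}(u,k)$ generated by all the $\zeta_{i,\omega}$.
It is commutative, by Lemma \ref{central} with $V=k$, and hence Noetherian. By
\eqref{integral}, each $\xi_i$ is integral over $\rho(C)$.

Now fix $M$. For $0\le i\le r$ put
\[
 U_i=U/(z_1,\dots,z_i),\qquad L_i=\Ext^*_{U_i}(S,M).
\]
Each $L_i$ is a right $E$-module through the inflation
$E\to\Ext^*_{U_i}(S,S)$, and so a $C$-module through $\rho$. The inflation maps
$L_i\to L_{i-1}$ are $E$-linear. We show by induction on $i$ that $L_i$ is
finitely generated over $C$.

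By (a), $S$ has a finite resolution by finitely generated projective
$U$-modules. Thus $L_0$ is finite dimensional.

Let $i\geq1$, and assume that $L_{i-1}$ is finitely generated. The algebra
$A_i$ is a quotient of $U_{i-1}$, and $z_i$ is regular in both. By Lemma
\ref{natural}, $\xi_i$ acts on $L_i$ as $\sum_\omega\xi(U_{i-1},z_i,\omega)$.
Applying Lemma \ref{kernel} to each summand of $S$, we see that the kernel of
$L_i\to L_{i-1}$ is contained in $L_i\xi_i$. Since $C$ is Noetherian, the image
of $L_i\to L_{i-1}$ is finitely generated. Lifting homogeneous generators, we
obtain a finitely generated graded $C$-submodule $F\subset L_i$ with
\[
 L_i=F+L_i\xi_i .
\]
As $\xi_i$ has positive degree, induction on the degree gives
$L_i=\sum_{n\ge0}F\xi_i^n$. By \eqref{integral}, finitely many values of $n$
suffice. So $L_i$ is finitely generated over $C$.

Finally, $\coh^*(u,M)=L_re_\varepsilon$ is a $C$-submodule of $L_r$, on which
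$C$ acts by the Yoneda product.
\end{proof}

\begin{remark}
The theorem also applies to the restricted enveloping algebra of a finite
dimensional restricted Lie algebra $\mathfrak g$. Take $U=U(\mathfrak g)$ and
$z_i=x_i^p-x_i^{[p]}$, for a basis $x_1,\dots,x_r$ of $\mathfrak g$. This
recovers the finite generation theorem of Friedlander and Parshall \cite{FP}.
\end{remark}

\section{Finite dimensional pointed Hopf algebras}\label{pointed}

Let $U=U(\D,\lambda)$ and $u=u(\D,\lambda,\mu)$. We check that the presentation
\eqref{defu} satisfies the hypotheses of Theorem \ref{general}. The first lemma
is the usual argument for quantized enveloping algebras (cf.\ \cite{DCK} and
\cite[\S2]{NP}), combined with the twisting method of \cite{AS} as in
\cite[\S2]{MPSW}.

\begin{lemma}\label{gldim}
The algebra $U$ is Noetherian of finite global dimension.
\end{lemma}

\begin{proof}
Filter $U$ by $\deg x_i=1$ and $\deg g=0$. The relations of $U(\D,0)$ hold in
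$\gr U$, so there is a graded surjection $U(\D,0)\to\gr U$. It follows that the
$n$th term of the filtration is spanned by the $y^ag$ of degree at most $n$.
These are linearly independent by Theorem \ref{AS}(i), so
$\gr U\simeq U(\D,0)$. It therefore suffices to treat the case $\lambda=0$.

Let $R_j\subset U(\D,0)$ be the span of the ordered monomials in
$y_1,\dots,y_j$, with $R_0=k$. For $i<j$ there is a scalar $c_{ij}\ne0$ with
\begin{equation}\label{straight}
 y_jy_i-c_{ij}y_iy_j\in R_{j-1}.
\end{equation}
Indeed, root vectors from different components commute up to a nonzero scalar,
since $\lambda=0$. For a single component, consider the algebra defined by its
Serre relations. By \cite[Lemmas 1.2 and 2.3, and the proof of Thm.\ 2.6]{AS},
there is a graded linear isomorphism from this algebra to some $U_q^+$ which
preserves root vectors, and products of homogeneous elements, up to nonzero
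scalars depending only on their degrees. So \eqref{straight} follows from
Theorem \ref{LS}.

Suppose that $R_{j-1}$ is a subalgebra. Then
$y_jR_{j-1}\subset R_{j-1}y_j+R_{j-1}$ by \eqref{straight}, and $R_j$ is a free
left $R_{j-1}$-module on the powers of $y_j$ by Theorem \ref{AS}(i). Hence
$R_j$ is a subalgebra, and is an Ore extension $R_{j-1}[y_j;\tau,\delta]$. The
map $\tau$ is an automorphism because $\tau(y_i)=c_{ij}y_i$. Thus $R_r$ is an
iterated Ore extension of $k$, and $U(\D,0)=R_r\#k\Gamma$. The facts on global
dimension in Section \ref{prelim} complete the proof.
\end{proof}

The next lemma uses the centrality of the $v_j$, which is also noted in
\cite[\S6]{MPSW}. We derive it from the dimension formula.

\begin{lemma}\label{regular}
The elements $z_1,\dots,z_r$ satisfy conditions {\rm(b)} and {\rm(c)} of
Theorem \ref{general}.
\end{lemma}

\begin{proof}
Put $w_j=y_j^{N_j}$. By Theorem \ref{AS}(ii), $w_j$ commutes up to a nonzero
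scalar with each $g$ and $x_i$, and hence with each $y_l$. It is central if
$\psi_j^{N_j}=\varepsilon$. By Theorem \ref{AS}(i), the elements
\begin{equation}\label{basis}
 w^by^ag\qquad(b\in\N^r,\ \ 0\le a_l<N_l,\ \ g\in\Gamma)
\end{equation}
form a basis of $U$. Since $w_j=v_j\in k\Gamma$ in $u$, those with $b=0$ span
$u$. By Theorem \ref{AS}(iii) they form a basis of $u$.

Suppose $v_j=\sum_{h\in\Gamma}c_hh$ is nonzero. In $u$, the element $w_j=v_j$
is then nonzero and commutes with $\Gamma$. So $\psi_j^{N_j}=\varepsilon$, and
$w_j$ is central in $U$. Thus, in $u$,
\[
 0=v_jx_i-x_iv_j=\sum_hc_h(\chi_i(h)-1)\,x_ih .
\]
This forces $\chi_i(h)=1$ for all $i$ whenever $c_h\ne0$, so $v_j$ is central
in $U$ as well. We conclude that for each $j$, either $z_j=w_j$ or $z_j$ is
central. In particular the $z_j$ are normal, and they commute with one another
up to nonzero scalars.

Since the $v_j$ are central, $z^by^ag-w^by^ag$ is a linear combination of
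elements $w^{b'}y^ag'$ with $\sum b'_l<\sum b_l$. So the elements $z^by^ag$,
indexed as in \eqref{basis}, also form a basis of $U$. Left multiplication by
$z_i$ acts on this basis by raising $b_i$ by 1, up to a nonzero scalar. Hence
$U/(z_j\mid j\in J)$ has as a basis those elements with $b_j=0$ for all
$j\in J$, and $z_i$ acts injectively on it if $i\notin J$.
\end{proof}

We now obtain \cite[Thm.\ 6.3]{MPSW}.

\begin{thm}\label{main}
For all $\D$, $\lambda$, $\mu$, the cohomology ring
$\coh^*(u(\D,\lambda,\mu),k)$ is a finitely generated algebra. For every
finitely generated $u(\D,\lambda,\mu)$-module $M$, the module
$\coh^*(u(\D,\lambda,\mu),M)$ is finitely generated over this ring.
\end{thm}

\begin{proof}
By Lemmas \ref{gldim} and \ref{regular}, Theorem \ref{general} applies to $u$.
Since $M$ is finite dimensional, $\coh^*(u,M)$ is finitely generated over $C$,
and so over $\coh^*(u,k)$. Taking $M=k$, we see that $\coh^*(u,k)$ is a
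finitely generated module over a finitely generated subalgebra. It is therefore
a finitely generated algebra.
\end{proof}

The consequences drawn in \cite{MPSW} follow as they do there.

\begin{cor}
Let $H$ be a finite dimensional pointed Hopf algebra whose grouplike elements
form an abelian group of order prime to $210$, or more generally any
$u(\D,\lambda,\mu)$. Then both $\coh^*(H,k)$ and the Hochschild cohomology ring
of $H$ are finitely generated.
\end{cor}

\begin{proof}
By Theorem \ref{AS}(iv), Theorem \ref{main} applies to $H$. The Hochschild
cohomology ring is isomorphic to $\coh^*(H,H^{\mathrm{ad}})$, where
$H^{\mathrm{ad}}$ is $H$ with the adjoint action \cite[Prop.\ 5.6]{GK}. This
ring is finitely generated as a module over the image of $\coh^*(H,k)$.
\end{proof}

We close with an example showing why the proof of Theorem \ref{general} uses
nontrivial characters and powers of the classes $\xi_i$.

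\begin{example}\label{example}
Let $\ell>1$ be odd, and let $\Gamma=\langle g\rangle$ be cyclic of order
$\ell^2$. Take $\theta=1$, $g_1=g^\ell$, and $\chi=\chi_1$ a faithful character
of $\Gamma$. Then
\[
 U=k[x]\#k\Gamma,\qquad z=x^\ell,\qquad
 u(\D,0,0)=\bigl(k[x]/(x^\ell)\bigr)\#k\Gamma .
\]
The element $z$ is normal but not central. The permutation of Section \ref{one}
is $\omega\mapsto\omega\chi^\ell$, which has order $\ell$. So the algebra $C$
is generated in degree $2\ell$.

This cannot be improved. The minimal resolution of $k$ consists of the
projective covers of $k_{\chi^{n\ell}}$ in degree $2n$ and of
$k_{\chi^{n\ell+1}}$ in degree $2n+1$. Thus $\coh^d(u(\D,0,0),k)$ is one
dimensional if $2\ell$ divides $d$, and is zero otherwise. In particular the
cohomology ring is not finite over a subalgebra generated in degree 2. By
\cite[Thm.\ 4.8]{NP}, this Hopf algebra is not smoothly integrable in the sense
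of that paper.
\end{example}

\begin{thebibliography}{99}

\bibitem{AAPW} N.\ Andruskiewitsch, I.\ Angiono, J.\ Pevtsova, and S.\
Witherspoon, \emph{Cohomology rings of finite-dimensional pointed Hopf algebras
over abelian groups}, Res.\ Math.\ Sci.\ 9 (2022); arXiv:2004.07149.

\bibitem{AJ} N.\ Andruskiewitsch, D.\ Jaklitsch, V.\ C.\ Nguyen, A.\ Oswald,
J.\ Plavnik, A.\ V.\ Shepler, and X.\ Wang, \emph{On the finite generation of
the cohomology of bosonizations}, arXiv:2506.05267.

\bibitem{AS} N.\ Andruskiewitsch and H.-J.\ Schneider, \emph{On the
classification of finite-dimensional pointed Hopf algebras}, Ann.\ of Math.\
171 (2010), 375--417.

\bibitem{B} D.\ J.\ Benson, \emph{Representations and Cohomology I}, Cambridge
University Press, 1991.

\bibitem{BG} R.\ Bezrukavnikov and V.\ Ginzburg, \emph{On deformations of
associative algebras}, Ann.\ of Math.\ 166 (2007), 533--548.

\bibitem{CS} T.\ Cassidy and B.\ Shelton, \emph{Generalizing the notion of
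Koszul algebra}, Math.\ Z.\ 260 (2008), 93--114.

\bibitem{DCK} C.\ De Concini and V.\ G.\ Kac, \emph{Representations of quantum
groups at roots of 1}, Progr.\ Math.\ 92, Birkh\"auser, 1990, 471--506.

\bibitem{DCP} C.\ De Concini and C.\ Procesi, \emph{Quantum groups}, Lecture
Notes in Math.\ 1565, Springer, 1993, 31--140.

\bibitem{Ei} D.\ Eisenbud, \emph{Homological algebra on a complete
intersection, with an application to group representations}, Trans.\ Amer.\
Math.\ Soc.\ 260 (1980), 35--64.

\bibitem{EO} P.\ Etingof and V.\ Ostrik, \emph{Finite tensor categories},
Mosc.\ Math.\ J.\ 4 (2004), 627--654.

\bibitem{Ev} L.\ Evens, \emph{The cohomology ring of a finite group}, Trans.\
Amer.\ Math.\ Soc.\ 101 (1961), 224--239.

\bibitem{FMP} L.\ Ferraro, W.\ F.\ Moore, and J.\ Pollitz, \emph{Support
varieties over skew complete intersections via derived braided Hochschild
cohomology}, J.\ Algebra 596 (2022); arXiv:2101.12287.

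\bibitem{FP} E.\ M.\ Friedlander and B.\ J.\ Parshall, \emph{Cohomology of
infinitesimal and discrete groups}, Math.\ Ann.\ 273 (1986), 353--374.

\bibitem{FS} E.\ M.\ Friedlander and A.\ Suslin, \emph{Cohomology of finite
group schemes over a field}, Invent.\ Math.\ 127 (1997), 209--270.

\bibitem{GK} V.\ Ginzburg and S.\ Kumar, \emph{Cohomology of quantum groups at
roots of unity}, Duke Math.\ J.\ 69 (1993), 179--198.

\bibitem{Go} E.\ Golod, \emph{The cohomology ring of a finite $p$-group},
Dokl.\ Akad.\ Nauk SSSR 125 (1959), 703--706.

\bibitem{Gr} K.\ W.\ Gruenberg, \emph{Resolutions by relations}, J.\ London
Math.\ Soc.\ 35 (1960), 481--494.

\bibitem{Gu} T.\ H.\ Gulliksen, \emph{A change of ring theorem with
applications to Poincar\'e series and intersection multiplicity}, Math.\
Scand.\ 34 (1974), 167--183.

\bibitem{KKZ} E.\ Kirkman, J.\ Kuzmanovich, and J.\ J.\ Zhang,
\emph{Noncommutative complete intersections}, J.\ Algebra 429 (2015), 253--286.

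\bibitem{LS} S.\ Levendorskii and Y.\ Soibelman, \emph{Algebras of functions on
compact quantum groups, Schubert cells and quantum tori}, Comm.\ Math.\ Phys.\
139 (1991), 141--170.

\bibitem{MPSW} M.\ Mastnak, J.\ Pevtsova, P.\ Schauenburg, and S.\ Witherspoon,
\emph{Cohomology of finite-dimensional pointed Hopf algebras}, Proc.\ London
Math.\ Soc.\ 100 (2010), 377--404.

\bibitem{MR} J.\ C.\ McConnell and J.\ C.\ Robson, \emph{Noncommutative
Noetherian Rings}, Grad.\ Stud.\ Math.\ 30, Amer.\ Math.\ Soc., 2001.

\bibitem{NP} C.\ Negron and J.\ Pevtsova, \emph{Support for integrable Hopf
algebras via noncommutative hypersurfaces}, Int.\ Math.\ Res.\ Not.\ (2023);
arXiv:2005.02965.

\bibitem{Re} D.\ Rees, \emph{A theorem of homological algebra}, Proc.\
Cambridge Philos.\ Soc.\ 52 (1956), 605--610.

\bibitem{Sh} P.\ Shroff, \emph{Finite generation of the cohomology of quotients
of PBW algebras}, J.\ Algebra 390 (2013), 44--55.

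\bibitem{SA} M.\ Su\'arez-\'Alvarez, \emph{The Hilton--Heckmann argument for
the anti-commutativity of cup products}, Proc.\ Amer.\ Math.\ Soc.\ 132 (2004),
2241--2246.

\bibitem{V} B.\ B.\ Venkov, \emph{Cohomology algebras for some classifying
spaces}, Dokl.\ Akad.\ Nauk SSSR 127 (1959), 943--944.

\end{thebibliography}

\end{document}
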